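\documentclass[10pt,reqno]{amsart}
\usepackage[top=1.4in, bottom=1.4in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Global existence for GSQG fronts]{A short proof of global existence for GSQG fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hunter, Shu, and Zhang that the generalized surface quasi-geostrophic (GSQG) front equation with $1<\alpha<2$ has global solutions for small, smooth, localized data. The main step is a resolvent identity for the group velocity. After one integration by parts, it shows that local averages of the squared modulus of the Fourier transform of the solution are almost conserved. This replaces the resonance analysis and the wave packet testing of earlier proofs.
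\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The generalized surface quasi-geostrophic (GSQG) equation
\[
\theta_t+\ub\cdot\nabla\theta=0,\qquad (-\Delta)^{\alpha/2}\ub=\nabla^\perp\theta,\qquad 0<\alpha\le2,
\]
describes a scalar $\theta(x,y,t)$ in the plane that is carried by the incompressible flow it generates. The family contains the Euler equation for the vorticity ($\alpha=2$) and the SQG equation ($\alpha=1$).

If $\theta$ takes only two values, then the problem reduces to the motion of the curve between them. A closed curve bounds a patch. Smooth Euler patches stay smooth for all time \cite{BC93,Che93}, and a local theory for SQG and GSQG patches is developed in \cite{Gan08}. An unbounded curve is called a front. For $\alpha<2$, small waves on a flat front disperse, which makes a global theory possible.

We consider $1<\alpha<2$ and a front $y=\vp(x,t)$. Its equation of motion, derived in \cite{HS18,HSZ20}, is
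\begin{equation}\label{front}
\begin{split}
&\vp_t(x,t)+\Theta A|\px|^{1-\alpha}\vp_x(x,t)\\
&\quad+\Theta\int_\R[\vp_x(x,t)-\vp_x(x+\zeta,t)]\bigg\{\frac1{|\zeta|^{2-\alpha}}-\frac1{(\zeta^2+[\vp(x,t)-\vp(x+\zeta,t)]^2)^{(2-\alpha)/2}}\bigg\}\diff\zeta=0,
\end{split}
\end{equation}
where $A=2\sin(\pi\alpha/2)\Gamma(\alpha-1)>0$ and the constant $\Theta\ne0$ is proportional to the jump in $\theta$.

Global existence for small, smooth, localized fronts is due to C\'ordoba, G\'omez-Serrano, and Ionescu \cite{CGI19} for $0<\alpha<1$, and to Hunter, Shu, and Zhang for $\alpha=1$ \cite{HSZ21} and $1<\alpha<2$ \cite{HSZ20}. The proof in \cite{HSZ20} expands the nonlinearity in a multilinear series and para-linearizes it. It then corrects the phase of $\hat\vp$ and estimates the cubic term separately at high, nonresonant, near-resonant, and resonant frequencies. Ai and Avadanei \cite{AA22,AA23,AA26} later obtained global solutions and modified scattering for all $0<\alpha<2$ at much lower regularity. For \eqref{front}, they combine para-differential normal forms and modified energies with the wave packet method of Ifrim and Tataru \cite{IT15,IT22a}.

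We give an elementary proof of the main theorem of \cite{HSZ20}, which is contained in Theorem~\ref{main} below. As in the work of Hayashi and Naumkin \cite{HN98} (see also \cite{KP11}), energy estimates reduce the problem to sharp $t^{-1/2}$ decay, and this decay follows from a uniform bound on the amplitude $|\hat\vp|$. Both earlier approaches bound the amplitude by deriving an asymptotic ODE, for $\hat\vp$ or for a wave packet coefficient. Even for smooth data, this requires one to separate the resonant part of the cubic term from the rest of the nonlinearity.

We do not derive such an ODE. Instead, we study the quantity
\[
M(t)=\int_\R\frac{|\hat\vp(\xi,t)|^2}{V(\xi)-z}\diff\xi,\qquad \operatorname{Im}z>0,
\]
where $V$ is the group velocity. The nonlinearity in \eqref{front} is a superposition of local terms $F(g)g_x$, where $g$ is a difference quotient of $\vp$. Consequently, $M'(t)$ is a superposition of the integrals
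\[
\int_\R F(g)g_x\cdot(V(D)-z)^{-1}g\diff x,\qquad D=-i\px.
\]
An exact identity replaces $V(D)$ here by $x/t$, with an error that is controlled by the scaling vector field. Since $gF(g)g_x$ is an $x$-derivative, an integration by parts then gains a factor $1/t$, and $M'$ is integrable in time. Finally, $\operatorname{Im}M$ is a Poisson average of $|\hat\vp|^2$, whose H\"older norm grows slowly, so these averages control its pointwise values.

Comparing functions of $V(D)$ with functions of $x/t$ is the idea behind the asymptotic velocity in linear scattering theory \cite{DG97}, and the operator $x-tV(D)$ is also central to \cite{AA26,IT22a}. Almost conserved frequency-localized masses are used for cubic dispersive equations in \cite{IT22b}. For the integrable cubic Schr\"odinger equation, the analog of $M$ is the quadratic part of the logarithm of the conserved transmission coefficient; see \cite{KVZ18}, and \cite{Chen26} for an application to the modulus of the scattering profile. To our knowledge, the argument above has not previously been used to prove sharp decay.

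The proof uses no para-differential calculus, Littlewood--Paley decomposition, or series expansion. Beyond basic Fourier analysis and ODE theory, the only result we quote is the Moser inequality \eqref{moser}. On the other hand, we do not identify the asymptotic phase of the solution or reach the low regularity of \cite{AA26}; neither is part of the theorem of \cite{HSZ20}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sym} puts the equation in a symmetric form, from which the energy estimates of Section~\ref{sec:energy} follow. Section~\ref{sec:global} states the theorem and reduces it to three lemmas, which are proved in Sections~\ref{sec:sharp}--\ref{sec:nonlin}. The argument just described is in Section~\ref{sec:nonlin}. The appendix constructs local solutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and a product estimate}
We fix $1<\alpha<2$, integers $r$, $s$, and a real number $p_0$ such that
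\begin{equation}\label{param}
r\ge1,\qquad s\ge8(r+3),\qquad 0<p_0\le10^{-2}.
\end{equation}
Constants implied by $\lesssim$ may depend on these parameters and on $\Theta$. We use the unitary Fourier transform, denote by $m(D)$ the multiplier with symbol $m(\xi)$, and write $\jb{\xi}=(1+\xi^2)^{1/2}$. We set
\[
\langle f_1,f_2\rangle=\int_\R f_1f_2\diff x,\qquad (f_1,f_2)_{H^k}=\sum_{j=0}^k\int_\R\xi^{2j}\hat f_1\overline{\hat f_2}\diff\xi .
\]
The first pairing is bilinear, also for complex-valued functions, and the second defines the $H^k$-norm. Solutions of \eqref{front} are always real-valued.

The Moser inequality \cite[Chapter~13, Section~3]{Tay11} states that if $k_1+\dots+k_n=k$ and $f_1,\dots,f_n\in H^k\cap L^\infty$, then
\begin{equation}\label{moser}
\|\px^{k_1}f_1\cdots\px^{k_n}f_n\|_{L^2}\le C_{k,n}\sum_{i=1}^n\|f_i\|_{H^k}\prod_{j\ne i}\|f_j\|_{L^\infty}.
\end{equation}

\subsection{Difference quotients}
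For $\zeta\neq0$, let
\[
\delta_\zeta f(x)=\frac{f(x+\zeta)-f(x)}{\zeta}=\int_0^1f_x(x+\tau\zeta)\diff\tau .
\]
This operator commutes with Fourier multipliers. For $1\le p\le\infty$, the two expressions give
\begin{equation}\label{dq}
\|\delta_\zeta f\|_{L^p}\le\min\big\{2|\zeta|^{-1}\|f\|_{L^p},\ \|f_x\|_{L^p}\big\}\lesssim\jb{\zeta}^{-1}\|f\|_{W^{1,p}}.
\end{equation}
Every integral over $\zeta$ below is dominated by
\begin{equation}\label{zint}
\int_\R|\zeta|^{\alpha-2}\jb{\zeta}^{-1}\diff\zeta,
\end{equation}
which is finite because $1<\alpha<2$.

\section{Symmetrization of the equation}\label{sec:sym}

By rescaling $t$, and reflecting $x$ if $\Theta<0$, we may take $\Theta=1$. The linear frequency and group velocity are then
\[
\omega(\xi)=A\xi|\xi|^{1-\alpha},\qquad V(\xi)=\omega'(\xi)=(2-\alpha)A|\xi|^{1-\alpha}.
\]
Thus $\omega$ is odd, $V$ is even, and for a constant $c>0$ we have
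\begin{equation}\label{Vid}
\xi V=(2-\alpha)\omega,\qquad |\xi V'|=(\alpha-1)V,\qquad |V'|=c|\xi|^{-\alpha}.
\end{equation}
Using difference quotients as in \cite{AA26}, we write \eqref{front} as
\begin{equation}\label{eq}
\vp_t+i\omega(D)\vp+\Nc(\vp)=0,\qquad \Nc(\vp)=-\int_\R\zeta|\zeta|^{\alpha-2}F(g)g_x\diff\zeta,
\end{equation}
where, here and below,
\[
g=\delta_\zeta\vp,\qquad F(q)=1-(1+q^2)^{\alpha/2-1}.
\]
All we need to know about $F$ is that its derivatives are bounded, $|F(q)|\lesssim q^2$, and $|F'(q)|\lesssim|q|$. In particular, since $H^1\subset L^\infty$,
\[
\|F(g)g_x-F(\tilde g)\tilde g_x\|_{L^2}\lesssim(\|g\|_{H^1}+\|\tilde g\|_{H^1})^2\|g-\tilde g\|_{H^1}.
\]
By \eqref{dq}, the integral in \eqref{eq} therefore converges absolutely in $L^2$ when $\vp\in H^2$, and
\begin{equation}\label{lip}
\|\Nc(\vp)-\Nc(\psi)\|_{L^2}\lesssim(\|\vp\|_{H^2}+\|\psi\|_{H^2})^2\|\vp-\psi\|_{H^2}.
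\end{equation}

The next identity comes from exchanging two points on the front. This is a standard device in contour dynamics \cite{Gan08}, and it reflects the Hamiltonian structure described in \cite{HS18}.

\begin{lemma}\label{lem:sym}
If $\vp\in H^2$ is real-valued and $f\in L^2$, then
\begin{equation}\label{sym}
\langle\Nc(\vp),f\rangle=\frac12\int_\R|\zeta|^\alpha\,\langle F(g)g_x,\delta_\zeta f\rangle\diff\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $(x,\zeta)\mapsto(x+\zeta,-\zeta)$ leaves $g$ and $g_x$ unchanged, so
\[
\langle\Nc(\vp),f\rangle=-\iint\zeta|\zeta|^{\alpha-2}F(g)g_x\,f(x)\diff x\diff\zeta=\iint\zeta|\zeta|^{\alpha-2}F(g)g_x\,f(x+\zeta)\diff x\diff\zeta .
\]
The average of these two expressions is \eqref{sym}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Lemma~\ref{lem:sym} reduces the energy estimates for \eqref{eq} to the classical ones for the scalar conservation law $g_t+F(g)g_x=0$.

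\begin{lemma}\label{lem:N}
Let $\vp,\psi\in H^s$ be real-valued, with $\|\vp_x\|_{W^{r+1,\infty}}\le\beta$ and $\|\psi_x\|_{W^{r+1,\infty}}\le\beta$. Then, with constants that depend on an upper bound for $\beta$,
\begin{align}
\|\Nc(\vp)\|_{H^r}&\lesssim\beta^2\|\vp\|_{H^r},\label{N1}\\
\big|(\Nc(\vp)-\Nc(\psi),\vp-\psi)_{H^r}\big|&\lesssim\beta^2\|\vp-\psi\|_{H^r}^2,\label{N2}\\
\big|(\Nc(\vp),\vp)_{H^s}\big|&\lesssim\beta^2\|\vp\|_{H^s}^2\qquad\text{if $\hat\vp$ has compact support}.\label{N3}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{gbd}
\|g\|_{W^{r,\infty}}\lesssim\beta,\qquad \|g_x\|_{W^{r,\infty}}\lesssim\beta\jb{\zeta}^{-1},\qquad \|F(g)\|_{H^k}\lesssim\beta\|g\|_{H^k}\quad(0\le k\le s).
\end{equation}
The first two bounds follow from \eqref{dq}. For the third, note that $|F(g)|\lesssim\beta|g|$ and that each derivative of $F(g)$ is a sum of terms $F^{(n)}(g)\px^{k_1}g\cdots\px^{k_n}g$. We use $|F'(g)|\lesssim\beta$ when $n=1$ and \eqref{moser} when $n\ge2$.

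By \eqref{gbd} and \eqref{dq},
\[
\|F(g)g_x\|_{H^r}\lesssim\|F(g)\|_{H^r}\|g_x\|_{W^{r,\infty}}\lesssim\beta^2|\zeta|^{-1}\jb{\zeta}^{-1}\|\vp\|_{H^r},
\]
and \eqref{N1} follows from \eqref{eq} and \eqref{zint}.

For \eqref{N2}, let $\tilde g=\delta_\zeta\psi$ and $w=g-\tilde g$. Then
\[
F(g)g_x-F(\tilde g)\tilde g_x=(bw)_x,\qquad b=\int_0^1F(\tilde g+\tau w)\diff\tau,
\]
and $\|b_x\|_{W^{r,\infty}}\lesssim\beta^2\jb{\zeta}^{-1}$ by \eqref{gbd}. In the Leibniz expansion of $\langle\px^{k+1}(bw),\px^kw\rangle$, the only term with no derivative on $b$ equals $-\frac12\int b_x(\px^kw)^2\diff x$. Hence
\[
\big|((bw)_x,w)_{H^r}\big|\lesssim\|b_x\|_{W^{r,\infty}}\|w\|_{H^r}^2\lesssim\beta^2|\zeta|^{-2}\jb{\zeta}^{-1}\|\vp-\psi\|_{H^r}^2 .
\]
We get \eqref{N2} from \eqref{sym} with $f=\sum_{k\le r}(-\px^2)^k(\vp-\psi)$.

For \eqref{N3}, let $k\le s$ and write
\[
\px^k\big(F(g)g_x\big)=F(g)\px^{k+1}g+\sum_{j=1}^k\binom kj\px^{j-1}\big[F(g)_x\big]\,\px^{k-j}g_x .
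\]
Paired with $\px^kg$, the first term gives $-\frac12\int F(g)_x(\px^kg)^2\diff x$. Estimating the sum by \eqref{moser}, we obtain
\[
\big|(F(g)g_x,g)_{H^s}\big|\lesssim\Big(\|F(g)_x\|_{L^\infty}\|g\|_{H^s}+\|F(g)\|_{H^s}\|g_x\|_{L^\infty}\Big)\|g\|_{H^s}\lesssim\beta^2|\zeta|^{-2}\jb{\zeta}^{-1}\|\vp\|_{H^s}^2 .
\]
We conclude by \eqref{sym} with $f=\sum_{k\le s}(-\px^2)^k\vp$.
\end{proof}

These bounds give the local theory by a routine argument, which is written out in Appendix~\ref{app:local}.

\begin{proposition}\label{prop:local}
For each $\vp_0\in H^s$, equation \eqref{eq} has a solution in $C([0,T_0];H^s)$ with initial value $\vp_0$, where $T_0>0$ depends only on an upper bound for $\|\vp_0\|_{H^s}$.

Let $\vp,\psi\in C([0,T];H^s)$ be solutions on any interval $[0,T]$, and let $\beta(t)$ be a continuous function that bounds $\|\vp_x(t)\|_{W^{r+1,\infty}}$ and $\|\psi_x(t)\|_{W^{r+1,\infty}}$. Then $\vp,\psi\in C^1([0,T];L^2)$ and
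\begin{align}
\|\vp(t)\|_{H^s}&\le\|\vp(0)\|_{H^s}\exp\bigg(C\int_0^t\beta^2\diff\tau\bigg),\label{energy}\\
\|\vp(t)-\psi(t)\|_{H^r}&\le\|\vp(0)-\psi(0)\|_{H^r}\exp\bigg(C\int_0^t\beta^2\diff\tau\bigg),\label{stab}
\end{align}
where $C$ depends only on the fixed parameters and an upper bound for $\beta$. In particular, solutions are unique.
\end{proposition}

\section{Global solutions for small data}\label{sec:global}

The scaling vector field of \eqref{front} is
\[
\Sc=(2-\alpha)t\partial_t+x\px .
\]
It is unchanged by the normalization of $\Theta$. The main theorem of \cite{HSZ20} is the case $s=1200$, $r=8$, $p_0=10^{-4}$ of the following result.

\begin{theorem}[Main theorem]\label{main}
Let $1<\alpha<2$, and let $r$, $s$, $p_0$ satisfy \eqref{param}. There is an $\ve>0$ with the following property. Whenever
\begin{equation}\label{data}
\|\vp_0\|_{H^s}+\|x\px\vp_0\|_{H^r}\le\ve_0
\end{equation}
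and $\ve_0\le\ve$, equation \eqref{front} has exactly one solution $\vp\in C([0,\infty);H^s(\R))$ with $\vp(0)=\vp_0$. For all $t\ge0$,
\[
\|\vp(t)\|_{H^s}+\|\Sc\vp(t)\|_{H^r}\lesssim\ve_0(t+1)^{p_0},\qquad \|\vp_x(t)\|_{W^{r+1,\infty}}\lesssim\ve_0(t+1)^{-1/2}.
\]
\end{theorem}

Define the profile $h$ of a solution by $\hat h(\xi,t)=e^{it\omega(\xi)}\hat\vp(\xi,t)$, and let
\begin{align*}
B(t)&=\|\vp_x(t)\|_{W^{r+1,\infty}},\\
E(t)&=\|\jb{\xi}^s\hat h(t)\|_{L^2}+\|\jb{\xi}\,\xi\partial_\xi\hat h(t)\|_{L^2},\\
Z(t)&=\|\xi\jb{\xi}^{r+3}\hat h(t)\|_{L^\infty}.
\end{align*}
Here $\partial_\xi$ is the weak derivative on $\R\setminus\{0\}$. If $E(t)<\infty$, then $\hat h$ is locally absolutely continuous on that set, and
\begin{equation}\label{point}
|\hat h(\xi,t)|^2\le2\int_{|\eta|\ge|\xi|}|\hat h|\,|\partial_\eta\hat h|\diff\eta\le2|\xi|^{-1}\jb{\xi}^{-s-1}E(t)^2 .
\end{equation}
Only $B$ enters the bootstrap.

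\begin{proposition}[Bootstrap]\label{prop:boot}
There are constants $0<\ve_1\le1$ and $C_*$, depending only on the fixed parameters, for which the following holds. Let $\vp\in C([0,T];H^s)$ solve \eqref{eq} with data that satisfy \eqref{data} for some $\ve_0\le1$, and suppose that
\begin{equation}\label{boot}
B(t)\le\ve_1(t+1)^{-1/2}\qquad\text{for $0\le t\le T$}.
\end{equation}
Then $B(t)\le C_*\ve_0(t+1)^{-1/2}$ for $0\le t\le T$.
\end{proposition}

Since $p_0<1/8$, this is an immediate consequence of the next three lemmas. The constant $\ve_1$ is chosen in the proof of Lemma~\ref{lem:scaling}.

\begin{lemma}[Sharp pointwise decay]\label{lem:sharp}
At any time $t\geq0$ at which $E(t)$ is finite,
\[
B(t)\lesssim(t+1)^{-1/2}Z(t)+(t+1)^{-5/8}E(t).
\]
\end{lemma}

\begin{lemma}[Scaling vector field estimate]\label{lem:scaling}
The hypotheses of Proposition~\ref{prop:boot} imply that
\[
\|\vp(t)\|_{H^s}+\|\Sc\vp(t)\|_{H^r}+E(t)\lesssim\ve_0(t+1)^{p_0}\qquad\text{for $0\le t\le T$}.
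\]
\end{lemma}

\begin{lemma}[Nonlinear dispersive estimate]\label{lem:Z}
The hypotheses of Proposition~\ref{prop:boot} imply that $Z(t)\lesssim\ve_0$ for $0\le t\le T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\vp$ be the maximal solution given by Proposition~\ref{prop:local}. By Sobolev embedding, $B$ is continuous and $B(0)\lesssim\ve_0$. Choose $\ve\le1$ so small that $B(0)<\ve_1$ and $C_*\ve<\ve_1$. By Proposition~\ref{prop:boot}, there is no first time at which equality holds in \eqref{boot}. Thus \eqref{boot} holds on the whole interval of existence, and so do the conclusions of Proposition~\ref{prop:boot} and Lemma~\ref{lem:scaling}. In particular, the $H^s$-norm is bounded on bounded time intervals, so the solution is global.
\end{proof}

\section{Sharp dispersive estimate}\label{sec:sharp}

Lemma~\ref{lem:sharp} rests on a linear stationary phase bound of a familiar type; compare \cite{CGI19,HN98,HSZ20}.

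\begin{lemma}\label{lem:lin}
Let $f\in H^1(\R)$ have compact support, with $f(0)=0$. Then, for $t>0$ and $x\in\R$,
\[
\bigg|\int_\R e^{i(x\xi-t\omega(\xi))}f(\xi)\diff\xi\bigg|\lesssim t^{-1/2}\|\jb{\xi}^2f\|_{L^\infty}+t^{-3/4}\|\jb{\xi}f'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\xi)=x\xi-t\omega(\xi)$ and $\sigma=t^{-1/2}\Phi'$. The function $\sigma$ is monotone on each half-line, with $|\sigma'|=ct^{1/2}|\xi|^{-\alpha}$, so
\begin{equation}\label{sigma}
\int_\R\frac{|\xi|^{-\alpha}}{1+\sigma^2}\diff\xi\lesssim t^{-1/2}.
\end{equation}
We write
\[
e^{i\Phi}=\frac{e^{i\Phi}}{1+\sigma^2}-it^{-1/2}\frac{\sigma}{1+\sigma^2}\,\partial_\xi e^{i\Phi}
\]
and integrate the second term by parts on each half-line. There are no boundary terms, and the derivative of $\sigma/(1+\sigma^2)$ is bounded by $|\sigma'|/(1+\sigma^2)$. Therefore
\[
\bigg|\int_\R e^{i\Phi}f\diff\xi\bigg|\le\int_\R\frac{1+c|\xi|^{-\alpha}}{1+\sigma^2}|f|\diff\xi+t^{-1/2}\int_\R\frac{|f'|}{(1+\sigma^2)^{1/2}}\diff\xi .
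\]
By \eqref{sigma} and the Cauchy--Schwarz inequality, the right-hand side is bounded by a constant times $t^{-1/2}\|(1+|\xi|^\alpha)f\|_{L^\infty}+t^{-3/4}\||\xi|^{\alpha/2}f'\|_{L^2}$. This suffices, since $\alpha<2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
For $t\le1$, Sobolev embedding gives $B\lesssim E$. Let $t\ge1$ and $1\le k\le r+2$. Set $\Lambda=t^{1/s}$, so that $\Lambda^{r+3}\le t^{1/8}$ by \eqref{param}. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $f=\xi^k\chi(\xi/\Lambda)\hat h$. Then $f\to0$ as $\xi\to0$ by \eqref{point}, and
\[
\|\jb{\xi}^2f\|_{L^\infty}\lesssim Z,\qquad \|\jb{\xi}f'\|_{L^2}\lesssim\Lambda^{k-1}E\le t^{1/8}E,\qquad \|\xi^k\hat h-f\|_{L^1}\lesssim\Lambda^{k+1/2-s}E\le t^{-7/8}E .
\]
Fourier inversion and Lemma~\ref{lem:lin} now give $\|\px^k\vp\|_{L^\infty}\lesssim t^{-1/2}Z+t^{-5/8}E$.
\end{proof}

\section{Scaling vector field estimate}\label{sec:scaling}

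It is well known that the generator of a symmetry gives a solution of the linearized equation. We use this fact in finite-difference form, which also shows that $\Sc\vp$ belongs to $H^r$.

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
For $1/2\le\lambda\le1$, the function
\[
\vp^\lambda(x,t)=\lambda^{-1}\vp(\lambda x,\lambda^{2-\alpha}t)
\]
solves \eqref{eq} on $[0,T]$, since each term in the equation acquires the factor $\lambda^{1-\alpha}$. By \eqref{boot},
\[
\|\vp^\lambda_x(t)\|_{W^{r+1,\infty}}\le B(\lambda^{2-\alpha}t)\le2\ve_1(t+1)^{-1/2}.
\]
Moreover, $\partial_\lambda\vp^\lambda(x,0)=\lambda^{-2}(x\px\vp_0-\vp_0)(\lambda x)$, so $\|\vp^\lambda(0)-\vp_0\|_{H^r}\lesssim(1-\lambda)\ve_0$.

Let $C$ be the constant in Proposition~\ref{prop:local} for $\beta\le2$, and choose $\ve_1\le1$ with $4C\ve_1^2\le p_0$. Then \eqref{energy} and \eqref{stab} give
\[
\|\vp(t)\|_{H^s}+\bigg\|\frac{\vp^\lambda(t)-\vp(t)}{\lambda-1}\bigg\|_{H^r}\lesssim\ve_0(t+1)^{p_0}\qquad\text{for $1/2\le\lambda<1$}.
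\]
Since $\vp\in C^1([0,T];L^2)$, the quotient tends to $\Sc\vp(t)-\vp(t)$ in the sense of distributions as $\lambda\to1$. The bound for $\Sc\vp$ follows by weak compactness in $H^r$.

Finally, \eqref{Vid} and \eqref{eq} imply that, for $\xi\ne0$,
\[
\xi\partial_\xi\hat h=e^{it\omega}\big[\xi\partial_\xi\hat\vp+i(2-\alpha)t\omega\hat\vp\big]=-e^{it\omega}\Big[\widehat{\Sc\vp}+\hat\vp+(2-\alpha)t\,\widehat{\Nc(\vp)}\Big].
\]
We have $t\|\Nc(\vp)\|_{H^r}\lesssim\|\vp\|_{H^r}$ by \eqref{N1} and \eqref{boot}. As $r\ge1$, it follows that $E\lesssim\|\vp\|_{H^s}+\|\Sc\vp\|_{H^r}$.
\end{proof}

\section{Nonlinear dispersive estimate}\label{sec:nonlin}

It remains to prove Lemma~\ref{lem:Z}. We assume the hypotheses of Proposition~\ref{prop:boot}, so $E(t)$ is finite by Lemma~\ref{lem:scaling}. For $z=v+i\ell$ with $v>0$ and $0<\ell\le1$, define
\[
R=(V(D)-z)^{-1},\qquad M(t)=\langle\vp,R\vp\rangle=\int_\R\frac{|\hat h(\xi,t)|^2}{V(\xi)-z}\diff\xi .
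\]
We first show that $M$ is almost conserved, and then recover $|\hat h|^2$ from $M$.

\subsection{Almost conservation of averages}

\begin{lemma}\label{lem:M}
For $0<t\le T$,
\[
|M'(t)|\lesssim\jb{v}\,\ell^{-3}\,t^{-1}B(t)E(t)^3 .
\]
\end{lemma}

\begin{proof}
Since $V$ is even, $R$ is symmetric with respect to $\langle\cdot,\cdot\rangle$, so $M'=2\langle\vp_t,R\vp\rangle$. The linear term in \eqref{eq} contributes nothing, because $\omega$ is odd while $V$ and $|\hat\vp|^2$ are even. By Lemma~\ref{lem:sym},
\begin{equation}\label{Mprime}
M'(t)=-\int_\R|\zeta|^\alpha\,\langle F(g)g_x,Rg\rangle\diff\zeta .
\end{equation}

Let $L=x-tV(D)$. We claim that, uniformly in $\zeta$,
\begin{equation}\label{LRg}
\|LRg\|_{L^2}\lesssim\jb{v}\,\ell^{-2}E .
\end{equation}
Indeed, $\widehat{Rg}=e^{-it\omega}m\hat h$, where
\[
m(\xi)=\frac{e^{i\zeta\xi}-1}{\zeta\,(V(\xi)-z)},\qquad |m|\le\frac{|\xi|}{\ell},\qquad |m'|\le\frac1\ell+\frac{|\xi V'|}{|V-z|^2}\lesssim\frac{\jb{v}}{\ell^2}.
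\]
The last inequality uses $|\xi V'|\le V\le|V-z|+|z|$. By \eqref{point}, $m\hat h\to0$ as $\xi\to0$, so $m\hat h\in H^1(\R)$ and $\|\partial_\xi(m\hat h)\|_{L^2}\lesssim\jb{v}\ell^{-2}E$. Since $\omega$ is locally absolutely continuous and $V/(V-z)$ is bounded, we also have $\widehat{Rg}\in H^1(\R)$, and
\[
\widehat{LRg}=(i\partial_\xi-tV)\widehat{Rg}=ie^{-it\omega}\partial_\xi(m\hat h).
\]
This proves \eqref{LRg}.

Applying $x-tz=t(V(D)-z)+L$ to $Rg$, we get the resolvent identity
\begin{equation}\label{resolvent}
Rg=\frac{tg+LRg}{x-tz}.
\end{equation}
Let $K(q)=\int_0^q\tau F(\tau)\diff\tau$, so that $gF(g)g_x=\px K(g)$ and $|K(g)|\lesssim g^4$. Then \eqref{resolvent} and an integration by parts give
\[
\langle F(g)g_x,Rg\rangle=\int_\R\frac{tK(g)}{(x-tz)^2}\diff x+\int_\R\frac{F(g)g_x\,LRg}{x-tz}\diff x .
\]
Since $|x-tz|\ge t\ell$, it follows that
\[
\big|\langle F(g)g_x,Rg\rangle\big|\lesssim\frac1{t\ell^2}\|g\|_{L^\infty}\|g\|_{H^1}^3+\frac1{t\ell}\|g_x\|_{L^\infty}\|g\|_{H^1}^2\|LRg\|_{L^2}.
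\]
By \eqref{dq}, we have $\|g\|_{L^\infty}\le B$, $\|g_x\|_{L^\infty}\lesssim\jb{\zeta}^{-1}B$, and $\|g\|_{H^1}\lesssim\jb{\zeta}^{-1}E$. Together with \eqref{LRg}, these bounds yield
\[
\big|\langle F(g)g_x,Rg\rangle\big|\lesssim\jb{\zeta}^{-3}\jb{v}\,\ell^{-3}\,t^{-1}BE^3 .
\]
We insert this in \eqref{Mprime} and use the integrability of $|\zeta|^\alpha\jb{\zeta}^{-3}$.
\end{proof}

\subsection{From averages to pointwise values}

\begin{lemma}\label{lem:poisson}
If $\xi>0$ and $v=V(\xi)$, then
\[
\bigg|\operatorname{Im}M(t)-2\pi\frac{|\hat h(\xi,t)|^2}{|V'(\xi)|}\bigg|\lesssim\ell^{1/2}E(t)^2 .
\]
\end{lemma}

\begin{proof}
The function $V$ is a decreasing bijection of $(0,\infty)$. Define $a\colon\R\to\mathbb{C}$ by
\[
a(V(\eta))=|V'(\eta)|^{-1/2}\,\hat h(\eta,t)\quad\text{for $\eta>0$},\qquad a(u)=0\quad\text{for $u\le0$}.
\]
By \eqref{point}, $a$ is continuous at $u=0$, which corresponds to $\eta=\infty$. Changing variables, and using \eqref{Vid} and $0<2\alpha-2<2$, we find that
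\[
\|a\|_{H^1}^2\lesssim\int_0^\infty\Big(|\hat h|^2+\eta^\alpha\big|\partial_\eta(\eta^{\alpha/2}\hat h)\big|^2\Big)\diff\eta\lesssim\int_0^\infty(1+\eta^{2\alpha-2})\Big(|\hat h|^2+|\eta\partial_\eta\hat h|^2\Big)\diff\eta\lesssim E^2 .
\]
Hence $\big||a(u)|^2-|a(v)|^2\big|\lesssim E^2|u-v|^{1/2}$. Since $|\hat h|^2$ is even, the same change of variables gives
\[
\operatorname{Im}M-2\pi|a(v)|^2=2\int_\R\frac{\ell}{(u-v)^2+\ell^2}\Big(|a(u)|^2-|a(v)|^2\Big)\diff u,
\]
and the right-hand side is $O(\ell^{1/2}E^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
For $t\le1$, we have $Z\lesssim E\lesssim\ve_0$ by \eqref{point} and Lemma~\ref{lem:scaling}. Now let $1\le t\le t'\le\min\{2t,T\}$. By evenness it suffices to consider $\xi>0$, and we set
\[
\Delta=\big||\hat h(\xi,t')|^2-|\hat h(\xi,t)|^2\big| .
\]
On $[t,t']$ we have $E\lesssim\ve_0t^{p_0}$ and $B\le t^{-1/2}$. Take $v=V(\xi)$, apply Lemma~\ref{lem:poisson} at the times $t$ and $t'$, and integrate the bound of Lemma~\ref{lem:M} between them. This gives
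\[
\xi^\alpha\Delta\lesssim\ve_0^2\,t^{3p_0}\Big(\ell^{1/2}+\jb{v}\,\ell^{-3}t^{-1/2}\Big).
\]
We choose $\ell=t^{-1/7}$. Since $\xi^{-\alpha}\jb{v}\lesssim\xi^{-\alpha}+\xi^{1-2\alpha}\lesssim\xi^{-3}\jb{\xi}^2$, we obtain
\[
\Delta\lesssim\ve_0^2\,t^{3p_0-1/14}\,\xi^{-3}\jb{\xi}^2 .
\]
On the other hand, \eqref{point} gives
\[
\Delta\lesssim\ve_0^2\,t^{2p_0}\,\xi^{-1}\jb{\xi}^{-s-1}.
\]
Taking the geometric mean of these two bounds and using \eqref{param}, we conclude that
\[
\xi^2\jb{\xi}^{2(r+3)}\Delta\le\xi^2\jb{\xi}^{(s-1)/2}\Delta\lesssim\ve_0^2\,t^{5p_0/2-1/28}\le\ve_0^2\,t^{-1/100}.
\]
Thus $Z(t')^2\le Z(t)^2+C\ve_0^2t^{-1/100}$, and summing over $t=1,2,4,\dotsc$ shows that $Z\lesssim\ve_0$ on $[0,T]$.
\end{proof}

This completes the proof of Proposition~\ref{prop:boot}, and with it the proof of Theorem~\ref{main}.

\appendix
\section{Local existence}\label{app:local}

We prove Proposition~\ref{prop:local} by the usual regularization method; compare \cite[Chapter~3]{MB02}.

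First, let $\vp$ and $\psi$ be solutions that are bounded in $H^s$ and continuous in $H^{s-1}$. By \eqref{lip} and \eqref{N1}, their time derivatives are continuous in $L^2$ and bounded in $H^r$. Since $i\omega(D)$ is skew-symmetric,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|\vp-\psi\|_{H^r}^2=-2(\Nc(\vp)-\Nc(\psi),\vp-\psi)_{H^r}
\]
for almost every $t$. Then \eqref{N2} and Gr\"onwall's inequality give \eqref{stab}, and also uniqueness in this class in both directions of time.

Next, let $J_n$ be the Fourier projection onto $|\xi|\le n$. By \eqref{lip},
\[
\partial_t\vp_n+i\omega(D)\vp_n+J_n\Nc(\vp_n)=0,\qquad \vp_n(0)=J_n\vp_0,
\]
is a locally Lipschitz ODE for real-valued $\vp_n\in J_nL^2$. By \eqref{N3},
\begin{equation}\label{approx}
\bigg|\frac{\mathrm{d}}{\mathrm{d}t}\|\vp_n\|_{H^s}^2\bigg|\le2C\beta_n^2\|\vp_n\|_{H^s}^2,\qquad \beta_n=\|\px\vp_n\|_{W^{r+1,\infty}}\lesssim\|\vp_n\|_{H^{s-1}},
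\end{equation}
where $C$ depends on an upper bound for $\beta_n$. The $\vp_n$ are therefore defined and uniformly bounded in $H^s$ on an interval $[-T_0,T_0]$, where $T_0$ depends only on an upper bound for $\|\vp_0\|_{H^s}$. For $k>n$, the difference $w=\vp_n-\vp_k$ satisfies
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_{H^r}^2=-(\Nc(\vp_n)-\Nc(\vp_k),w)_{H^r}+(\Nc(\vp_n),(1-J_n)w)_{H^r}=O\big(\|w\|_{H^r}^2+n^{r-s}\big)
\]
by \eqref{N2} and \eqref{N1}. Hence $\vp_n$ converges uniformly in $H^r$ and, by interpolation, in $H^{s-1}$.

The limit $\vp$ solves \eqref{eq} by \eqref{lip}, and it is bounded and weakly continuous in $H^s$. Since $\beta_n\to\|\vp_x\|_{W^{r+1,\infty}}$ uniformly, \eqref{approx} and weak lower semicontinuity give \eqref{energy}, together with its analog for $t<0$. In particular, $\limsup_{t\to0}\|\vp(t)\|_{H^s}\le\|\vp_0\|_{H^s}$, so $\vp$ is strongly continuous in $H^s$ at $t=0$.

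By uniqueness, any time may be taken as the initial time, so $\vp\in C([-T_0,T_0];H^s)$. For the same reason, any solution in $C([0,T];H^s)$ is obtained by finitely many steps of this construction, and therefore satisfies \eqref{energy} on $[0,T]$. \qed

\begin{thebibliography}{99}

\bibitem{AA22} \textsc{A.~Ai and O.-N.~Avadanei}. Well-posedness for the surface quasi-geostrophic front equation. arXiv:2212.00117.

\bibitem{AA23} \textsc{A.~Ai and O.-N.~Avadanei}. Low regularity solutions for the surface quasi-geostrophic front equation. arXiv:2310.20143.

\bibitem{AA26} \textsc{A.~Ai and O.-N.~Avadanei}. Low regularity well-posedness for the generalized surface quasigeostrophic front equation. \emph{Pure Appl. Anal.}, \textbf{8}(2), 271--329, 2026. arXiv:2311.07551.

\bibitem{BC93} \textsc{A.~L.~Bertozzi and P.~Constantin}. Global regularity for vortex patches. \emph{Comm. Math. Phys.}, \textbf{152}(1), 19--28, 1993.

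\bibitem{Che93} \textsc{J.-Y.~Chemin}. Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels. \emph{Ann. Sci. \'Ecole Norm. Sup.}, \textbf{26}(4), 517--542, 1993.

\bibitem{Chen26} \textsc{X.~Chen}. Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS. arXiv:2608.02534.

\bibitem{CGI19} \textsc{D.~C\'ordoba, J.~G\'omez-Serrano, and A.~D.~Ionescu}. Global solutions for the generalized SQG patch equation. \emph{Arch. Ration. Mech. Anal.}, \textbf{233}(3), 1211--1251, 2019.

\bibitem{DG97} \textsc{J.~Derezi\'nski and C.~G\'erard}. \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}. Springer, Berlin, 1997.

\bibitem{Gan08} \textsc{F.~Gancedo}. Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces. \emph{Adv. Math.}, \textbf{217}(6), 2569--2598, 2008.

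\bibitem{HN98} \textsc{N.~Hayashi and P.~I.~Naumkin}. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.}, \textbf{120}(2), 369--389, 1998.

\bibitem{HS18} \textsc{J.~K.~Hunter and J.~Shu}. Regularized and approximate equations for sharp fronts in the surface quasi-geostrophic equation and its generalizations. \emph{Nonlinearity}, \textbf{31}(6), 2480--2517, 2018.

\bibitem{HSZ20} \textsc{J.~K.~Hunter, J.~Shu, and Q.~Zhang}. Global solutions for a family of GSQG front equations. arXiv:2005.09154.

\bibitem{HSZ21} \textsc{J.~K.~Hunter, J.~Shu, and Q.~Zhang}. Global solutions of a surface quasigeostrophic front equation. \emph{Pure Appl. Anal.}, \textbf{3}(3), 403--472, 2021.

\bibitem{IT15} \textsc{M.~Ifrim and D.~Tataru}. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. \emph{Nonlinearity}, \textbf{28}(8), 2661--2675, 2015.

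\bibitem{IT22a} \textsc{M.~Ifrim and D.~Tataru}. Testing by wave packets and modified scattering in nonlinear dispersive pde's. arXiv:2204.13285.

\bibitem{IT22b} \textsc{M.~Ifrim and D.~Tataru}. Global solutions for 1D cubic defocusing dispersive equations: Part I. arXiv:2205.12212.

\bibitem{KP11} \textsc{J.~Kato and F.~Pusateri}. A new proof of long-range scattering for critical nonlinear Schr\"odinger equations. \emph{Differential Integral Equations}, \textbf{24}, 923--940, 2011.

\bibitem{KVZ18} \textsc{R.~Killip, M.~Vi\c{s}an, and X.~Zhang}. Low regularity conservation laws for integrable PDE. \emph{Geom. Funct. Anal.}, \textbf{28}(4), 1062--1090, 2018.

\bibitem{MB02} \textsc{A.~J.~Majda and A.~L.~Bertozzi}. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, Cambridge, 2002.

\bibitem{Tay11} \textsc{M.~E.~Taylor}. \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed. Springer, New York, 2011.

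\end{thebibliography}

\end{document}
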